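\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\title[Hartogs and Cartan geometries]{The Hartogs extension problem for all holomorphic Cartan geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every effective holomorphic Cartan geometry on a domain over a Stein manifold, whatever its model, extends to the envelope of holomorphy away from an analytic set of codimension two or more.
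All geometries with a given effective model $X$ extend to the entire envelope if and only if local biholomorphisms to $X$ extend across such sets.
We use this result to list the models whose geometries fail to extend across compact sets: they are those covered by $\C^n-0$ or by a positive line bundle over $\PP^{n-1}$.
For every compact model, we decide the extension problem from the root system.
\end{abstract}

\maketitle
\tableofcontents

\section{Statement of the theorems}

Section~\ref{sec:def} explains our terminology.
Manifolds, Lie groups, bundles, maps and geometries are holomorphic unless we say otherwise.
Throughout, $(X,G)$ is a complex homogeneous space with $X=G/H$ connected, of dimension $n\ge2$.
The groups $G$ and $H$ need not be algebraic or connected.

McKay \cite{McKay13} proved that effective parabolic and reductive geometries extend from domains over Stein manifolds to their envelopes of holomorphy.
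Various other Cartan geometries do not \cite{McKay09}.
We solve this extension problem for all models.

Call a closed analytic subset \emph{small} if it has codimension 2 or more.
A \emph{hole} in $X$ is a local biholomorphism $\delta\colon B-Z\to X$, with $B\subset\C^n$ a ball and $Z\subset B$ small and nonempty, which extends holomorphically across no point of $Z$.
For instance, $\C^n-0$ has a hole.

\begin{theorem}\label{thm:extend}
Suppose that $G$ acts effectively on $X$.
Take an $(X,G)$-geometry on a domain $M$ over a Stein manifold, with envelope of holomorphy $\iota\colon M\to\hat M$.
There is a small set $Z\subset\hat M-\iota(M)$ so that the geometry is the pullback of a unique geometry on $\hat M-Z$, which extends across no point of $Z$.
The associated $G$-bundle and its connection extend to all of $\hat M$.
Every point of $Z$ lies in a coordinate ball $B$ for which there is a hole $B-Z\to X$.
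\end{theorem}

\begin{theorem}\label{thm:criterion}
Every $(X,G)$-geometry on every domain over a Stein manifold is pulled back from the envelope of holomorphy if and only if $G$ acts effectively and $X$ has no holes.
Whether or not $G$ acts effectively, the following are equivalent:
\begin{enumerate}
\item $X$ has no holes.
\item Every $(X,G)$-geometry on the complement of a small set extends across that set.
\item Every local biholomorphism to $X$ from a domain over a Stein manifold is pulled back from the envelope of holomorphy.
\item No action of the Lie algebra $\g$ on a ball in $\C^n$ has a small nonempty singular locus and has isotropy algebra $\h$ at some point.
\end{enumerate}
\end{theorem}

So curvature creates no new singularities, and among effective models the answer depends only on the universal covering space of $X$ as a complex manifold.

\subsection{Application: extension across compact sets}

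\begin{theorem}\label{thm:compactsets}
Suppose that $G$ acts effectively.
Take a connected Stein manifold $Y$ of dimension $n$ and a compact set $C\subset Y$ with connected complement.
Every $(X,G)$-geometry on $Y-C$ extends to the complement of finitely many points of $Y$.
It extends to all of $Y$, unless the universal covering space of $X$ is $\C^n-0$ or the total space of $\mathcal O(d)\to\PP^{n-1}$ for some $d\ge1$.
Each of these exceptional models has a geometry on a punctured ball which does not extend across the puncture.
\end{theorem}

Small subsets of surfaces are discrete, so if $n=2$ these are the only models with holes.

\subsection{Application: compact models}

If $G$ is connected and $X$ is compact, then $\h$ is normalized by a Borel subalgebra of $\g$ (a maximal solvable subalgebra), by the normalizer theorem of Tits \cite{Tits}.

\begin{theorem}\label{thm:compactmodels}
Suppose that a Borel subalgebra of $\g$ normalizes $\h$.
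Intersect that Borel subalgebra with a Levi subalgebra $\s\subset\g$, and use the resulting Borel subalgebra of $\s$ to define the simple roots $\Delta$ and the root spaces $\s_\alpha$.
Let
\[
I=\{\alpha\in\Delta \mid \s_\alpha\subset\h\},\qquad
J=\{\alpha\in\Delta \mid \s_{-\alpha}\subset\h\}.
\]
Call $\alpha\in I$ \emph{exceptional} if its coroot $\alpha^\vee$ is not in $\h$, and the component of $\alpha$ in the Dynkin diagram of $J\cup\{\alpha\}$ is either $A_r$ $(r\ge1)$ with $\alpha$ at an end, or $C_r$ $(r\ge2)$ with $\alpha$ the short root at an end.
Then $X$ has no holes if and only if
\begin{enumerate}
\item every positive root whose root space lies in $\h$ has an element of $I$ in its support, and
\item there is no exceptional root.
\end{enumerate}
\end{theorem}

Parabolic geometries are the case in which $I=\Delta$ and every coroot lies in $\h$.

\subsection{Earlier work}

The closest results are McKay's \cite{McKay09,McKay13}.
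Besides treating parabolic and reductive models, he showed that a Cartan geometry extends just when its $H$-bundle does, and he related the extension of geometries to the extension of maps into homogeneous spaces.
His proof for parabolic geometries reduces the structure group to a reductive group, which is not possible for general models.
Ivashkovich \cite{Ivashkovich} extended local biholomorphisms with values in disk convex K\"ahler homogeneous manifolds, which deals with the \emph{flat} geometries on those models \cite{McKay13}.

We borrow several ideas.
Lemma~\ref{lem:connection} is due, for vector bundles, to Buchdahl and Harris \cite{BH}.
The adjoint bundle is a standard tool of tractor calculus \cite{CG}.
Proposition~\ref{prop:isolated} is an infinitesimal relative of the characterization of homogeneous cones by Huckleberry and Oeljeklaus \cite{HO}.
The diagrams $A_r$ and $C_r$ of theorem~\ref{thm:compactmodels} also occur in the smoothness criterion for horospherical varieties \cite{Pasquier}.

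\section{Definitions}\label{sec:def}

\subsection{Envelopes of holomorphy}

A \emph{domain over a Stein manifold} is a connected manifold $M$ admitting a local biholomorphism to a Stein manifold.
It has an \emph{envelope of holomorphy} \cite{Rossi}: a local biholomorphism $\iota\colon M\to\hat M$ to a connected Stein manifold, so that $\iota^*$ is an isomorphism of the algebras of holomorphic functions.
The map $\iota$ need not be injective.
If $Z$ is a small subset of a ball $B$, then $B-Z$ is simply connected and has envelope $B$.

\subsection{Cartan geometries}

Let $o\in X$ be the identity coset.
An \emph{$(X,G)$-geometry} on $M$ is a principal right $H$-bundle $E\to M$ with a $\g$-valued 1-form $\omega$ which is an isomorphism on each tangent space, satisfies $r_h^*\omega=\Ad_h^{-1}\omega$, and takes the generator of each $a\in\h$ to $a$ \cite{Sharpe}.
The form $\omega$ extends to a connection on $E_G=E\times^HG$.
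The geometry is \emph{flat} if its curvature $\kappa=d\omega+\frac12[\omega,\omega]$ vanishes.
A local biholomorphism $\delta$ to $X$ induces a flat geometry $\delta^*G$.

If $G$ acts effectively, then $\Ad\colon H\to\Aut\g$ is injective: an element of its kernel commutes with the identity component $G^0$, so fixes every point of $G^0o=X$.
Similarly $\h$ then contains no nonzero ideal of $\g$.

\subsection{The adjoint bundle}

The \emph{adjoint bundle} of a geometry is the bundle of Lie algebras $A=E\times^H\g$.
Its sections are the equivariant functions $\sigma\colon E\to\g$.
It has a connection $\nabla\sigma=d\sigma+[\omega,\sigma]$, which preserves the bracket, and an \emph{anchor}
\[
\rho\colon A\to TM=E\times^H(\g/\h).
\]
The curvature $\kappa$ is a 2-form on $M$ valued in $A$.

\subsection{Actions of Lie algebras}

An \emph{action} of $\g$ on a manifold $B$ is a linear map $a\mapsto a_B$ to vector fields with $[a_B,b_B]=-[a,b]_B$, as arises from a left group action.
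Write $\g\cdot z\subset T_zB$ for the span of these fields at $z$, and $\g_z$ for the isotropy algebra.
The \emph{singular locus} is the analytic set where $\g\cdot z\ne T_zB$; it is invariant under the flows of $\g$.
An action of a semisimple Lie algebra is linear in suitable coordinates near any fixed point \cite{GS}.

\section{Extension phenomena}

\begin{lemma}\label{lem:envelope}
Let $\iota\colon M\to\hat M$ be an envelope of holomorphy.
\begin{enumerate}
\item Every meromorphic function on $M$ is pulled back from $\hat M$ \cite{KS}.
\item Every nonempty closed hypersurface of $\hat M$ meets $\iota(M)$ \cite{McKay09,McKay13}. So every closed analytic set missing $\iota(M)$ is small.
\item The morphism $\pi_1(M)\to\pi_1(\hat M)$ is onto \cite{Kerner}.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:sections}
Take a small set $Z\subset\hat M-\iota(M)$ and a vector bundle $V\to\hat M-Z$ with a meromorphic frame.
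Every section of $\iota^*V$, and every connection on $\iota^*V$, is pulled back from $\hat M-Z$.
\end{lemma}
\begin{proof}
The tangent bundle of a Stein manifold also has a meromorphic frame.
In these frames, the components of the section or connection are meromorphic functions on $M$, so come from $\hat M$.
We get a meromorphic section or connection on $\hat M-Z$ whose poles miss $\iota(M)$.
By the Remmert--Stein theorem, the closure of the set of poles is a hypersurface of $\hat M$.
It misses $\iota(M)$, so is empty.
\end{proof}

\begin{lemma}\label{lem:connection}
Let $Z$ be a small subset of a manifold $Y$ and let $G$ be any complex Lie group.
Every map $Y-Z\to G$ extends to $Y$.
Every principal $G$-bundle with connection on $Y-Z$ extends, with its connection, to $Y$, uniquely up to unique isomorphism.
\end{lemma}
\begin{proof}
Suppose first that $Y$ is a ball $B$.
Given $f\colon B-Z\to G$, the form $f^{-1}df$ extends to $B$ and satisfies the Maurer--Cartan equation; integrating it extends $f$.
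Hence isomorphisms of principal bundles extend across $Z$.
This proves uniqueness and lets us glue local extensions, so we can take $Y=B$ throughout.

Fix $p\in B-Z$.
For $q\in B-Z$, let $\lambda_q(t)=p+t(q-p)$.
The set $D_q=\lambda_q^{-1}(B-Z)\subset\C$ is a convex open set with a discrete subset removed, and contains $0$ and $1$.
The pullback connection on $D_q$ is flat, being a holomorphic connection on a curve.
A loop in $D_q$ based at $0$ also lies in $D_{q'}$ for $q'$ near $q$, and its holonomy is continuous in $q'$.
The complex lines joining $p$ to points of $Z$ fill a set of measure zero.
For $q'$ outside this set, $D_{q'}$ is convex, so the holonomy is trivial.
Therefore it is trivial for every $q$.

Fix a point of the bundle above $p$, and transport it along the image under $\lambda_q$ of any path from $0$ to $1$ in $D_q$.
The result does not depend on the path, and is holomorphic in $q$.
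So the bundle is trivial over $B-Z$.
In this trivialization the connection form extends by Hartogs's theorem.
\end{proof}

\section{Holes}

Take a small subset $Z_0$ of a ball $B$ and a local biholomorphism $\delta\colon B-Z_0\to X$.
Every vector field on $X$ lifts to $B-Z_0$ and extends to $B$.
In particular, $\g$ acts on $B$.

\begin{lemma}\label{lem:flat}
The map $\delta$ extends across $z\in Z_0$ if and only if $\g\cdot z=T_zB$.
So it extends to a local biholomorphism on the complement of the singular locus, and is then a hole unless that locus is empty.
\end{lemma}
\begin{proof}
The Jacobian of an extension can only vanish on a small set, so vanishes nowhere, and then $\g\cdot z=T_zB$.
Conversely, pick $a_1,\dots,a_n\in\g$ giving a basis of $T_zB$.
For $b\notin Z_0$ near $z$, apply to $b$ the flows of $a_n,\dots,a_1$ for times $t_n,\dots,t_1$.
This gives coordinates $t$ on a connected open set containing $z$.
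Near $t=0$ we have $\delta=e^{t_1a_1}\cdots e^{t_na_n}\delta(b)$, and the right side is entire in $t$.
\end{proof}

\begin{lemma}\label{lem:lie}
Conditions (1) and (4) of theorem~\ref{thm:criterion} are equivalent.
In particular, $X$ has a hole just when its universal covering space does.
\end{lemma}
\begin{proof}
A hole, translated by $G$ so that its image contains $o$, gives an action as in (4).
Conversely, take such an action on $B$, with singular locus $Z$ and $\g_b=\h$.
The orbit of $(b,o)$ under the diagonal action on $(B-Z)\times X$ has dimension $n$, and projects locally biholomorphically to both factors.
Any path in $B-Z$ is a flow line of a time dependent element of $\g$.
Such elements are complete on $X$, so the path lifts to the orbit.
Hence the orbit covers the simply connected manifold $B-Z$, and is the graph of an equivariant local biholomorphism.
By lemma~\ref{lem:flat}, this is a hole.
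\end{proof}

We say that a hole has \emph{codimension 2} if its set $Z$ has pure codimension 2.

\begin{lemma}\label{lem:fibers}
Let $\pi\colon X\to X_1$ be an equivariant map of homogeneous spaces, and $F$ a component of a fiber.
\begin{enumerate}
\item If $F$ has a hole, or a hole of codimension 2, then so does $X$.
\item If $\delta\colon B-Z\to X$ is a hole and $\pi\circ\delta$ extends across some $z\in Z$, then $F$ has a hole.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), trivialize $\pi$ locally and multiply the hole by an identity map.
For (2), the extension of $\pi\circ\delta$ is $\g$-equivariant, so a submersion.
Let $W$ be its fiber through $z$.
Near $z$, flows of $\g$ identify $(B,Z)$ with the product of $(W,W\cap Z)$ and a ball, so $W\cap Z$ is small in $W$.
Restrict $\delta$ to a local biholomorphism from $W-Z$ to a translate of $F$.
If it extended across $z$, then $\g\cdot z$ would contain $T_zW$, so would be $T_zB$, contradicting lemma~\ref{lem:flat}.
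\end{proof}

\section{Flattening a singularity}

\begin{proposition}\label{prop:flatten}
Take an $(X,G)$-geometry on $Y-Z_0$, where $Z_0\subset Y$ is small; $G$ need not act effectively.
The bundle $E_G$, its connection and the anchor $\rho$ extend to $Y$.
Let $Z\subset Z_0$ be the analytic set where $\rho$ is not onto.
The geometry extends uniquely to $Y-Z$, and extends across no point of $Z$.
Every point of $Z$ lies in a coordinate ball $B$ for which there is a hole $B-Z\to X$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:connection} uniquely extends $E_G$ and its connection, hence $A=E_G\times^G\g$, and Hartogs's theorem extends $\rho$.
So the geometry has at most one extension to any open set, and none across any point of $Z$.

Take $z\in Z_0$ and trivialize $E_G$ over a ball $B$ about $z$.
The connection is $g^{-1}dg+\Ad_g^{-1}\gamma$ for a $\g$-valued 1-form $\gamma$ on $B$.
Changing the trivialization by the exponential of a linear function, we arrange that $\gamma$ vanishes at $z$.
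The subbundle $E$ is $\{(b,g)\mid go=\delta(b)\}$ for a map $\delta\colon B-Z_0\to X$.
Define
\[
D\delta(w)=d\delta(w)+\gamma(w)_X(\delta(b)),\qquad w\in T_bB.
\]
Along $E$, the connection modulo $\h$ is $g^{-1}_*D\delta$.
So the connection restricts to a Cartan connection on $E$ just when $D\delta$ is invertible, and the anchor is
$\rho(a)=(D\delta)^{-1}a_X$.
Therefore
\begin{equation}\label{eq:key}
d\delta=D\delta\circ(1-\rho\circ\gamma).
\end{equation}
The endomorphism $\rho\circ\gamma$ of $TB$ is holomorphic on all of $B$, and vanishes at $z$.
Shrink $B$ so that $1-\rho\circ\gamma$ is invertible.
Then $\delta$ is a local biholomorphism on $B-Z_0$, and the action of $\g$ which it induces on $B$ is
\[
a_B=(1-\rho\circ\gamma)^{-1}\rho(a).
\]
The singular locus of this action is $B\cap Z$.
By lemma~\ref{lem:flat}, $\delta$ extends to a local biholomorphism on $B-Z$, which is a hole if $B$ meets $Z$.
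By \eqref{eq:key}, $D\delta$ is invertible on $B-Z$, so the geometry extends to $B-Z$.
\end{proof}

\section{Extending the adjoint bundle}

In this section and in the proof of theorem~\ref{thm:extend}, $G$ acts effectively, and $E\to M$ is an $(X,G)$-geometry on a domain with envelope $\iota\colon M\to\hat M$.
Since $\hat M$ is Stein, we can pick finitely many vector fields $v_i$ and 1-forms $\eta_j$ on $\hat M$ which span every tangent and cotangent space.
Lift them to $M$.

\begin{lemma}\label{lem:embed}
For large $k$, the sections $\nabla_{v_{i_1}}\cdots\nabla_{v_{i_l}}(\eta_j\circ\rho)$ with $l\le k$ span every fiber of $A^*$.
So they embed $A$ as a subbundle of a trivial bundle $M\times\C^N$.
\end{lemma}
\begin{proof}
Let $\g^0=\h$ and $\g^{k+1}=\{a\in\g^k\mid[\g,a]\subset\g^k\}$.
These $H$-invariant subspaces decrease to an ideal of $\g$ inside $\h$, hence to zero.
We claim that the sections $\phi$ with $l\le k$ have common kernel $A^k=E\times^H\g^k$.
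This holds for $k=0$.
If it holds for $k$, and $\sigma$ is a local section of $A^k$, then
\[
(\nabla_v\phi)(\sigma)=-\phi(\nabla_v\sigma),\qquad
\nabla\sigma\equiv[\omega,\sigma]\pmod{\g^k}.
\]
Since $\omega$ is onto $\g$ and $[\h,\g^k]\subset\g^k$, all of the $(\nabla_{v_i}\phi)(\sigma)$ vanish at a point just when $\sigma$ lies in $A^{k+1}$ there.
\end{proof}

\begin{proposition}\label{prop:adjoint}
The bundle $A$, with its bracket, $\nabla$, $\rho$ and $\kappa$, is pulled back from a vector bundle $\hat A\to\hat M$ carrying such data.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:embed} gives a map from $M$ to a Grassmannian.
Apply lemma~\ref{lem:envelope} to the ratios of its Pl\"ucker coordinates: it comes from a meromorphic map on $\hat M$.
The indeterminacy locus $Z_1$ is small and misses $\iota(M)$.
So $A$ is the pullback of a subbundle $\hat A\subset(\hat M-Z_1)\times\C^N$.
Inverting a generic linear projection gives a meromorphic frame of $\hat A$.
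By lemma~\ref{lem:sections}, the bracket, $\nabla$, $\rho$ and $\kappa$ come from $\hat M-Z_1$.
By lemma~\ref{lem:connection}, $\hat A$ and $\nabla$ extend across $Z_1$.
The three tensors then extend by Hartogs's theorem.
\end{proof}

\section{Extending the geometry}

We prove theorem~\ref{thm:extend}.

\begin{proof}
By analytic continuation, $\nabla$ preserves the bracket of $\hat A$.
So the Lie algebra isomorphisms $u\colon\g\to\hat A_m$ form a principal $\Aut\g$-bundle $p\colon\mathcal F\to\hat M$, on which $\nabla$ induces a connection form $\theta$.
Each $e\in E$ determines a frame $u_e\in\mathcal F$, with $u_{eh}=u_e\circ\Ad_h$.
The resulting map $E\to\iota^*\mathcal F$ is injective and pulls $\theta$ back to $\ad\omega$.

For $a\in\g$, define a vector field $\vec a$ on $\mathcal F$ by
\[
p_*\vec a(u)=\rho(ua),\qquad\theta(\vec a)=\ad a.
\]
Right translation by $g\in\Aut\g$ carries $\vec a$ to the vector field of $g^{-1}a$.
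The map $e\mapsto u_e$ relates $\omega^{-1}(a)$ to $\vec a$.
So the definition of curvature gives
\begin{equation}\label{eq:bracket}
[\vec a,\vec b](u)=\vec c(u),\qquad c=[a,b]-u^{-1}\kappa(\rho ua,\rho ub),
\end{equation}
at each $u=u_e$.
By equivariance \eqref{eq:bracket} holds everywhere above $\iota(M)$, and so by analytic continuation it holds on all of $\mathcal F$.

Let $Z_0\subset\hat M$ be the set of points $m$ where $\rho$ either is not onto or is not injective on the center of $\hat A_m$.
As $\h$ meets the center of $\g$ trivially, this analytic set misses $\iota(M)$, so is small.
Above $\Omega=\hat M-Z_0$, the fields $\vec a$ span a distribution $\mathcal D$ of rank $\dim\g$.
It is involutive and $\Aut\g$-invariant, and projects onto $T\Omega$.

Take a component $E'\subset E$, and let $H'\subset H$ be its stabilizer.
The image of $E'$ lies in a leaf $\Lambda$ of $\mathcal D$.
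A $C^\infty$ splitting of $\rho$ gives a $C^\infty$ connection on $\mathcal F|_\Omega$ with horizontal spaces inside $\mathcal D$, whose parallel transport preserves each leaf.
Hence $\Lambda\to\Omega$ is a principal bundle for the (perhaps not closed) Lie subgroup
\[
\Gamma=\{g\in\Aut\g\mid\Lambda g=\Lambda\}.
\]
Its Lie algebra is the vertical part of $\mathcal D$ at $u_e$, namely $\ad\h$.
So $\Gamma^0=\Ad H^0$.

The covering $\Lambda/\Gamma^0\to\Omega$ is connected.
By lemma~\ref{lem:envelope}, $\pi_1(M)$ maps onto $\pi_1(\hat M)=\pi_1(\Omega)$, so the pullback of this covering to $M$ is connected too.
Therefore the morphism of coverings $E'/H^0\to\iota^*\Lambda/\Gamma^0$ is onto.
So $E'\to\iota^*\Lambda$ is bijective, and $\Ad\colon H'\to\Gamma$ is an isomorphism.

Define $\hat\omega$ on $\Lambda$ by $\hat\omega(\vec a)=a$.
It pulls back to $\omega$ and is an isomorphism on each tangent space.
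It is $H'$-equivariant and reproduces the generators of $\h$, by analytic continuation from $E'$.
So $\Lambda\times^{H'}H\to\Omega$ is an $(X,G)$-geometry which pulls back to $E$.
Proposition~\ref{prop:flatten} supplies $Z\subset Z_0$, with all of the stated properties apart from uniqueness.

Suppose that $E_1\to\hat M-Z$ is another geometry pulling back to $E$.
Apply lemma~\ref{lem:embed} to $E_1$, with the same $v_i$ and $\eta_j$.
By analytic continuation, this identifies its adjoint bundle, bracket, connection and anchor with those of $\hat A$.
So $E_1$ injects into $\mathcal F$.
Over $\Omega$, the covering argument above identifies with $\Lambda$ the component of $E_1$ which contains the image of $E'$.
Hence the two geometries are isomorphic over $\Omega$, compatibly with their pullbacks.
The isomorphism extends to $\hat M-Z$ by proposition~\ref{prop:flatten}.
\end{proof}

We prove theorem~\ref{thm:criterion}.

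\begin{proof}
Lemma~\ref{lem:lie} shows that (1) and (4) are equivalent, and proposition~\ref{prop:flatten} that (1) implies (2).
If $\delta\colon B-Z\to X$ is a hole, the anchor of the flat geometry $\delta^*G$ is the action of $\g$ on $B$, which is not onto along $Z$.
So this geometry extends across no point of $Z$.
Hence (2) implies (1), and any hole prevents extension to envelopes.
Clearly (3) implies (1).

If $G$ acts effectively and $X$ has no holes, then the set $Z$ in theorem~\ref{thm:extend} is empty, so all geometries extend to envelopes.
To deduce (3) from (1), replace $G$ by its effective quotient and take a local biholomorphism $f\colon M\to X$.
The geometry $f^*G$ comes from a geometry on $\hat M$, flat by analytic continuation.
Its holonomy is trivial, since $\pi_1(M)\to\pi_1(\hat M)$ is onto.
A suitable translate of its developing map $\hat M\to X$ pulls back to $f$.

Finally, suppose that some $k\ne1$ in $G$ acts trivially on $X$.
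Let $D\subset\C$ be the unit disk and
\[
M=\bigl(D^2-\{|z_1|=|z_2|=\tfrac12\}\bigr)\times D^{n-2}.
\]
Then $\hat M=D^n$, while $H_1(M,\mathbb Z)=\mathbb Z$.
Embed $D^n$ in $X$.
There is a flat geometry on $M$ with this embedding as developing map, whose holonomy takes a generator of $H_1(M,\mathbb Z)$ to $k$.
It is not pulled back from $D^n$, where flat connections have trivial holonomy.
\end{proof}

\section{Isolated holes}

\begin{proposition}\label{prop:isolated}
There is a hole $\delta\colon B-0\to X$ if and only if the universal covering space of $X$ is $\C^n-0$ or the total space of $\mathcal O(d)\to\PP^{n-1}$ for some $d\ge1$.
\end{proposition}
\begin{proof}
We can assume that $X$ and $G$ are connected and simply connected.
The covering map from $\C^n-0$ to the complement of the zero section of $\mathcal O(d)$ gives a hole, since its projection to $\PP^{n-1}$ does not extend.
So both types of space have such holes.

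Conversely, take a hole $\delta\colon B-0\to X$ and a Levi subgroup $S\subset G$.
Wedge products of $n$ vector fields from $\g$ span a finite dimensional $G$-module of anticanonical sections on $X$.
Take an irreducible submodule $V$.
It has no base points, so defines an equivariant map $\phi\colon X\to\PP(V^*)$.
The radical of $G$ acts on $V$ by scalars, so $O=\phi(X)$ is an $S$-orbit.

The singular locus $\{0\}$ is invariant, so we can take coordinates in which $\s$ acts linearly on $B$.
The coordinate volume form is then $\s$-invariant.
Pairing it with $V$ gives an $\s$-equivariant map $\Phi\colon B\to V^*$ lifting $\phi\circ\delta$, with $\Phi^{-1}(0)=\{0\}$.
So $\Phi$ has generic rank $n$, and $\dim O\ge n-1$.
In particular $\s$ acts nontrivially on $\C^n$.

Take a highest weight vector $v\in B$ of nonzero weight.
Then $\Phi(v)$ is a highest weight vector of $V^*$, so the Borel subalgebra $\f b$ fixes its line.
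Hence the surjection from $\s\cdot v$ to the tangent space of $O$ kills $\f b\cdot v=\C v$.
It follows that $\dim\s\cdot v=n$ and $\dim O=n-1$.
The orbit of a highest weight vector is closed in $\C^n-0$, so $Sv=\C^n-0$.
Let $P\subset S$ be the stabilizer of $\C v$.
Then $S/P=\PP^{n-1}$ covers the flag variety $O$, so $O=\PP^{n-1}$.

Thus $X=S\times^PF$, for a connected homogeneous curve $F$.
The points $v$ and $\delta(v)$ have the same isotropy algebra in $\s$, so $P$ has an open orbit in $F$, and acts through $P/S_v=\C^\times$.
If it has no fixed point, it is transitive on $F$, so $\C^n-0$ covers $X$.
Otherwise $F$ is $\C$ or $\PP^1$, with a linear action.
Each fixed point gives a section of $\phi$ with normal bundle $\mathcal O(d)$, $d\ne0$.
Since $TX$ is spanned by global sections, $d>0$.
If $F=\PP^1$, the two fixed points would give opposite signs.
So $F=\C$ and $X=\mathcal O(d)$.
\end{proof}

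We prove theorem~\ref{thm:compactsets}.

\begin{proof}
By Hartogs's theorem on Stein manifolds, $Y$ is the envelope of $Y-C$.
The set $Z\subset C$ of theorem~\ref{thm:extend} is a compact analytic subset of a Stein manifold, so finite.
If it is not empty, proposition~\ref{prop:isolated} applies.
For each exceptional model, take the flat geometry of a hole $B-0\to X$.
\end{proof}

\section{Compact models}

In this section we prove theorem~\ref{thm:compactmodels}.

\subsection{Removing the radical}

By lemma~\ref{lem:lie}, we can assume that $X$ and $G=S\ltimes R$ are connected and simply connected, where $R$ is the radical.
Since $R$ normalizes $H$, the direct product $S\times R$ acts transitively on $X$ by $(s,r)gH=sgr^{-1}H$.
The stabilizer of $o$ is connected, so projects to a connected subgroup $R_0\subset R$.
As $R$ is solvable and simply connected, $R_0$ is closed and $R/R_0\cong\C^c$ for some $c$.
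So $X$ fibers equivariantly over $\C^c$, with fiber $S/(S\cap H)$.
By lemma~\ref{lem:fibers} and Hartogs's theorem, $X$ has a hole just when this fiber does.

Henceforth $X=S/K$, where $K$ is closed and connected, with Lie algebra $\f k=\s\cap\h$ normalized by a Borel subalgebra $\f b=\f t\oplus\f u$ of $\s$.
So $\f k$ is an ideal in a parabolic subalgebra, its normalizer, and is a sum of $\f k\cap\f t$ and root spaces.

Let $\s_J$ and $\s_0$ be the semisimple subalgebras with simple roots $J$ and $\Delta-I$.
The negative roots of $\f k$ are those of $\s_J$, and $\s_J\subset\f k$; in particular $J\subset I$.
The roots in $\Delta-I$ vanish on $\f k\cap\f t$, so are orthogonal to $J$.
Every positive root with an element of $I$ in its support is a root of $\f k$.
Let $P\subset Q$ be the standard parabolic subgroups whose Levi factors have simple roots $J$ and $J\cup(\Delta-I)$ respectively.
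Then $K\subset P$ and
\begin{equation}\label{eq:k}
\f k=\f q_u\oplus\s_J\oplus\f c\oplus\f k_0,
\end{equation}
where $\f q_u$ is the nilradical of $\f q$, $\f c$ lies in the center of its Levi factor, and $\f k_0=\f k\cap\s_0\subset\f u$.
Condition (1) of the theorem says that $\f k_0=0$.

\subsection{Constructing holes}

\begin{lemma}\label{lem:linear}
Take a subgroup $S_1\subset S$ normalized by $\f t$, not contained in $P$, and isomorphic to $\SL_d$ or $\Sp_d$, acting on $\C^d$ in the standard way.
Suppose that the stabilizer $S_1'$ of a highest weight vector $v_0$ lies in $K$.
Suppose that there are an $S_1$-submodule $V_1\subset\s$ and a subspace $V_2\subset\f b$ so that
\[
V_1\oplus(\s_1/\s_1')\oplus V_2\to\s/\f k
\]
is an isomorphism.
Then $X$ has a hole with $Z$ of pure codimension $d$.
\end{lemma}
\begin{proof}
Define $\delta\colon V_1\times(\C^d-0)\times V_2\to X$ by
\[
\delta(a,gv_0,b)=e^age^bK,\qquad g\in S_1.
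\]
This is well defined because $e^b$ normalizes $K$.
Its Jacobian is nonzero at $(0,v_0,0)$, so by equivariance is nonzero along $0\times(\C^d-0)\times0$.
By the Remmert--Stein theorem, the closure of the zero locus of the Jacobian is a hypersurface.
If it contained the origin, it would meet $0\times\C^d\times0$ in positive dimension.
So near the origin $\delta$ is a local biholomorphism off $Z=V_1\times0\times V_2$.
For fixed $a$ and $b$, its projection to $S/P$ is constant on lines through $0\in\C^d$, but is not constant.
So $\delta$ extends across no point of $Z$.
\end{proof}

\begin{corollary}\label{cor:exceptional}
If there is an exceptional root $\alpha$, then $X$ has a hole.
\end{corollary}
\begin{proof}
Let $S_1$ be the simple subgroup given by the component of $\alpha$ in $J\cup\{\alpha\}$, acting on $\C^d$ with the fundamental weight of $\alpha$.
The connected group $S_1'$ is generated by the positive root subgroups of $S_1$ and negative root subgroups of $\s_J$, so lies in $K$.
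Let $V_1$ be the sum of the negative root spaces whose roots are not in the span of $J\cup\{\alpha\}$.
Let $V_2$ be a complement to $(\f k\cap\f b)\oplus\C\alpha^\vee$ in $\f b$.
Apply lemma~\ref{lem:linear}.
\end{proof}

\begin{lemma}\label{lem:vectorbundle}
Take a linear algebraic group $H_1=H_0\ltimes N$ with $N$ unipotent.
Take a unipotent subgroup $K_1=K_0\ltimes N'$, with $K_0\subset H_0$ and with $N'$ normal in $N$.
If $H_0/K_0$ has a hole of codimension 2, then so does $H_1/K_1$.
\end{lemma}
\begin{proof}
The space $H_1/K_1$ is the vector bundle $V=H_0\times^{K_0}(\f n/\f n')$ over $H_0/K_0$.
The base is quasi-affine, as $K_0$ is unipotent, so $V$ is a subbundle of a trivial bundle.
Pull it back by a hole $\delta\colon B-Z\to H_0/K_0$ of codimension 2.
The ratios of the Pl\"ucker coordinates of $\delta^*V$ extend meromorphically across $Z$.
Locally clear denominators, to get a holomorphic multivector $w$.
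The kernel of $x\mapsto x\wedge w$ is a reflexive coherent sheaf extending $\delta^*V$.
Reflexive sheaves are locally free outside codimension 3 \cite[II.1.1]{OSS}, so $\delta^*V$ is trivial near some point of $Z$.
Near that point, the local biholomorphism $\delta^*V\to V$ gives the required hole.
\end{proof}

\begin{proposition}\label{prop:unipotent}
If $0\ne\f k\subset\f u$, then $S/K$ has a hole of codimension 2.
\end{proposition}
\begin{proof}
We use induction on $\dim S$.
Let $\Psi$ be the set of roots of $\f k$.
Any root above an element of $\Psi$, in the usual partial order, lies in $\Psi$.
By lemma~\ref{lem:fibers}, it suffices to find a hole of codimension 2 in $H_1/K$ for some algebraic subgroup $H_1\supset K$.

Suppose that $\xi\ne0$ is a rational coweight which is nonnegative on $\Psi$ and vanishes on some element of $\Psi$.
Let $S_\xi$ be the semisimple subgroup whose roots are those killed by $\xi$, and $N$ the unipotent subgroup whose roots are those positive on $\xi$.
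Say that $\xi$ is \emph{reducing} if moreover $K\cap N$ is normal in $N$.
This holds if $\xi$ is dominant, or if $K$ contains $[N,N]$.
The group $K\cap S_\xi$ is nontrivial and normalized by a Borel subgroup of $S_\xi$.
So if $\xi$ is reducing, we finish by induction and lemma~\ref{lem:vectorbundle}, with $H_1=S_\xi\ltimes N$.

If the support of some root in $\Psi$ omits a simple root, the corresponding fundamental coweight is reducing.
So assume that $S$ is simple and every root in $\Psi$ has support $\Delta$.

Suppose that some minimal element $\beta\in\Psi$ is long; in simply laced types all roots count as long.
Let $S_1=\SL_2$ be the subgroup with roots $\pm\beta$.
The $\beta$-strings through the other roots have at most two elements.
A string which meets $\Psi$ without lying in it is $\{\gamma-\beta,\gamma\}$ with $\gamma\in\Psi$, and $\gamma-\beta$ is positive by minimality of $\beta$.
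Let $V_2$ be the sum of these root spaces $\s_{\gamma-\beta}$.
Let $V_1$ be the sum of $\ker\beta\subset\f t$ and the strings disjoint from $\Psi$.
Lemma~\ref{lem:linear} applies with $d=2$.

So assume that all minimal elements of $\Psi$ are short.
We use the standard coordinates on root systems \cite{Bourbaki}.

\emph{Type $B_r$, $r\ge2$.}
Here $\Psi=\{e_1,e_1+e_2,\dots,e_1+e_r\}$.
The coweight $\xi=e_2$ has abelian $N$, so is reducing.

\emph{Type $C_r$, $r\ge3$.}
Here $\Psi=\{e_1+e_j\mid 1\le j\le l\}$ for some $l\ge2$.
The coweight $\xi=e_1-e_2-\dots-e_r$ has abelian $N$, so is reducing.

\emph{Type $F_4$.}
The positive roots with full support are $e_1$, $e_1+e_2$, $e_1\pm e_3$, $e_1\pm e_4$ and $\frac12(e_1+e_2\pm e_3\pm e_4)$.
If $e_1-e_4\in\Psi$, then also $e_1+e_4\in\Psi$.
In that case $\xi=e_1-e_4$ is reducing, since $[N,N]$ is the root subgroup of $e_1-e_4$.
Otherwise $\Psi$ consists of $e_1,e_1+e_2,e_1+e_3,e_1+e_4$ and perhaps $\frac12(e_1+e_2+e_3+e_4)$.
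Start from the subgroup $\SL_2$ with roots $\pm e_1$, whose quotient by its intersection with $K$ is $\C^2-0$.
Adjoin in turn the abelian unipotent groups with roots
\begin{gather*}
\{e_4,\ e_4\pm e_1\},\qquad\{e_3,\ e_3\pm e_1,\ e_3+e_4\},\\
\{e_2,\ e_2\pm e_1,\ e_2+e_3,\ e_2+e_4\},\qquad\{\tfrac12(\pm e_1+e_2+e_3+e_4)\}.
\end{gather*}
Each is normalized by the group built before it, and the final group contains $K$.
Apply lemma~\ref{lem:vectorbundle} four times.

\emph{Type $G_2$.}
Let $a$ be the short and $b$ the long simple root, and let $\beta=3a+b$.
Then $\Psi$ consists of $2a+b$, $\beta$, $3a+2b$ and perhaps $a+b$.
If $a+b\in\Psi$, then $\xi=\beta^\vee$ is reducing, since $[N,N]$ is the root subgroup $U_\beta$.

Otherwise let $H_1=\SL_2\ltimes N$, where $\SL_2$ has roots $\pm\beta$ and $N$ has roots $-a$, $2a+b$, $a+b$, $b$, $3a+2b$.
Then $H_1/K=\SL_2\times^{U_\beta}V$, where $V=N/(K\cap N)\cong\C^3$ has coordinates $u,v,w$ along the root subgroups of $-a$, $a+b$, $b$.
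The generator of $U_\beta$ on $V$ is a polynomial vector field of weight $\beta$.
Comparing weights, it must be $cu^2\partial_v+c'u^3\partial_w$ for constants $c,c'$.
If it is zero, $H_1/K=(\C^2-0)\times\C^3$ and we are done.
If $c\ne0$, replace $w$ by $w-(c'/c)uv$; if $c=0$, swap $v$ and $w$.
The generator becomes $f(u)\partial_v$, for a nonconstant monomial $f$.

Now $U_\beta$ acts on the vector $(v,f(u))$ by the standard representation.
Take $g\in\SL_2$ and $(u,v,w)\in V$ to $x=g(1,0)$, $y=g(v,f(u))$, $u$ and $w$.
This identifies $H_1/K$ with the open set $x\ne0$ in
\[
\{(x,y,u,w)\in\C^2\times\C^2\times\C\times\C\mid\det(x,y)=f(u)\}.
\]
This hypersurface is smooth where $y\ne0$, and $x=0$ has codimension 2 in it.
A ball in the hypersurface about a point with $x=0$ and $y\ne0$ gives the hole.
\end{proof}

If $\f k_0\ne0$, then by \eqref{eq:k} the fiber $Q/K$ of $X\to S/Q$ is covered by the product of a vector space and $S_0/K_0$, where $S_0$ and $K_0$ are the connected subgroups with Lie algebras $\s_0$ and $\f k_0$.
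So $X$ has a hole, by proposition~\ref{prop:unipotent} and lemma~\ref{lem:fibers}.
With corollary~\ref{cor:exceptional}, this shows that conditions (1) and (2) are necessary.

\subsection{Ruling out holes}

We need three facts about Lie algebras.
\begin{enumerate}
\item[(a)] A parabolic subalgebra which contains the nilradical of a Borel subalgebra contains that Borel subalgebra.
Hence if it contains $[\f p,\f p]$ for a parabolic $\f p$, it contains $\f p$.
\item[(b)] A subalgebra of $\s$ containing $\f u$ lies between $[\f q',\f q']$ and $\f q'$ for some parabolic $\f q'$.
For algebraic subalgebras see \cite{Knop,Pasquier}.
The general case follows, as a subalgebra and its algebraic hull have the same derived algebra.
\item[(c)] A connected simple linear group which is transitive on $\C^d-0$ is $\SL_d$ or $\Sp_d$, in the standard representation or its dual \cite{Akhiezer}.
\end{enumerate}
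The next proposition completes the proof of theorem~\ref{thm:compactmodels}.

\begin{proposition}
If $\f k_0=0$ and $X$ has a hole $\delta\colon B-Z\to X$, then there is an exceptional root.
\end{proposition}
\begin{proof}
By \eqref{eq:k}, $K$ is normal in $Q$.
The group $L=Q/K$ has reductive Lie algebra $\f l$, and acts freely on $X$ on the right, commuting with $S$.
So $\f l$ acts on $B$, preserving $Z$, with trivial isotropy off $Z$.
By lemma~\ref{lem:connection}, $L$ has no holes.
So by lemma~\ref{lem:fibers}, the composition $B-Z\to X\to S/Q$ extends across no point of $Z$.

\emph{Step 1: dividing by $\f u$.}
Pick $z\in Z$ with $\dim\f l_z$ minimal.
We claim that $\f l_z$ is solvable.
If not, it contains a copy of $\f{sl}_2$.
Linearize this copy at $z=0$ and split $\C^n=(\f l\cdot0)\oplus\Sigma$ invariantly.
If $\f{sl}_2$ acts trivially on $\Sigma$, then $\Sigma\subset Z$ near $0$, so flowing by $\f l$ shows that $Z$ has interior, which is absurd.
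Otherwise take a highest weight vector $v\in\Sigma$ of nonzero weight, close to $0$.
It has nonzero isotropy, so $v\in Z$.
But $\f l\cdot v$ maps onto $\C^n/\Sigma$ and contains $v$, so $\dim\f l\cdot v>\dim\f l\cdot0$, contradicting the choice of $z$.

So $\f l_z$ lies in a Borel subalgebra of $\f l$.
Composing $\delta$ with a right translation, we arrange that $\f l_z$ meets the image of $\f u$ in $\f l$ trivially.
That image then defines a foliation near $z$.
Let $B'$ be its local leaf space, and $z'$ and $Z'$ the images of $z$ and $Z$.
The set $Z'$ is small, and $\s$ acts on $B'$ preserving $Z'$.
The projection of $\delta$ to $S/P$ descends to an equivariant map $\phi\colon B'-Z'\to S/P$.

Let $\f k'=\f k+\f u$, so that $[\f p,\f p]\subset\f k'\subset\f p$.
For $y=gP$, write $\f p_y=\Ad_g\f p$ and $\f k'_y=\Ad_g\f k'$.
The isotropy algebra of $\s$ at $w\in B'-Z'$ is $\f k'_{\phi(w)}$.

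\emph{Step 2: the limit points of $\phi$.}
Let $F\subset S/P$ be the set of limit points of $\phi(w)$ as $w\to z'$.
After left translation, $F$ contains the identity coset.
By continuity, $\f k'_y\subset\s_{z'}$ for every $y\in F$.
By (b), $[\f q',\f q']\subset\s_{z'}\subset\f q'$ for a parabolic subgroup $Q'$.
By (a), $\f p_y\subset\f q'$ for every $y\in F$, so $F\subset Q'/P$.
But $F$ is invariant under the flows of $\s_{z'}$, so $F=Q'/P$.

Therefore the projection of $\phi$ to $S/Q'$ is continuous at $z'$, so extends holomorphically near $z'$.
The projection to $S/Q$ does not extend, so $Q'\not\subset Q$.
Pick a simple root $\alpha$ of the Levi factor of $Q'$ which is not one of the Levi factor of $Q$.
Then $\alpha\in I-J$.
Let $\s_1$ be the simple ideal of the Levi factor of $\f q'$ which has $\alpha$ as a root.

\emph{Step 3: a linear slice.}
Let $W$ be the fiber through $z'$ of the equivariant submersion to $S/Q'$.
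As in lemma~\ref{lem:fibers}, $W\cap Z'$ is small in $W$.
The algebra $\s_1$ acts on $W$ and fixes $z'$.
Linearize, so that $W$ is a neighborhood of $0$ in an $\s_1$-module $V$.
For $w\in W-Z'$, the isotropy algebra of $w$ in $\s_1$ is conjugate to $\s_1\cap\f k'$.
This lies between $[\f p_1,\f p_1]$ and $\f p_1=\s_1\cap\f p$, which is a proper parabolic subalgebra of $\s_1$ since $\alpha\notin J$.

So $V$ is not a trivial module.
The vectors of $V$ killed by the nilradical of some Borel subalgebra of $\s_1$ form a closed cone containing $W-Z'$, so they fill $V$.

Suppose that $V$ has two nontrivial irreducible summands.
Take a highest weight vector in one and a lowest weight vector in the other.
The stabilizers of their lines are proper parabolic subalgebras which together span $\s_1$.
The sum of the two vectors is killed by the nilradical of a Borel subalgebra, which by (a) lies in both stabilizers.
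But then both stabilizers omit the lowest root space for that Borel subalgebra, a contradiction.

So $V$ has just one nontrivial irreducible summand, and each of its nonzero vectors is a highest weight vector for some Borel subalgebra.
By (c), $\s_1$ is $\f{sl}_d$ or $\f{sp}_d$, and the summand is standard or dual to it.
Hence $\s_1\cap\f k'$ is conjugate to $[\f p',\f p']$, where $\f p'$ is the maximal parabolic subalgebra given by an end node of $A_r$ or the short end node of $C_r$.
By (a), $\f p_1$ is conjugate to $\f p'$.
So $\alpha$ is that node, and all other simple roots of $\s_1$ lie in $J$.
As $J$ lies in the diagram of the Levi factor of $Q'$, the diagram of $\s_1$ is the component of $\alpha$ in $J\cup\{\alpha\}$.
Finally $\s_1\cap\f k'=[\f p_1,\f p_1]$ does not contain $\alpha^\vee$.
So $\alpha$ is exceptional.
\end{proof}

\section{Examples}

\begin{corollary}
Suppose that $G$ acts effectively and that one of the following holds:
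\begin{enumerate}
\item The universal covering space of $X$ is Stein; for example, $G$ is solvable, or $X$ is an affine variety.
\item The subalgebra $\h\subset\g$ has an $H$-invariant complement.
\item The manifold $X$ is K\"ahler and disk convex, in the sense of \cite{Ivashkovich}.
\item The manifold $X$ fibers equivariantly over a space as in (1), with connected fibers having no holes.
\end{enumerate}
Then every $(X,G)$-geometry, flat or not, on a domain over a Stein manifold is the pullback of a unique such geometry on the envelope of holomorphy.
\end{corollary}
\begin{proof}
We rule out holes $B-Z\to X$.
In case (1), lift to the universal covering space and apply Hartogs's theorem.
Case (4) follows in the same way from lemma~\ref{lem:fibers}.
In case (2), the complement gives a right inverse to $X\times\g\to TX$.
It pulls back to $B-Z$ and extends to a right inverse of $B\times\g\to TB$, so the singular locus is empty.
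In case (3), local biholomorphisms to $X$ extend to envelopes of holomorphy, by Ivashkovich \cite[theorem 1 and the remarks following it]{Ivashkovich}.
\end{proof}

Reductive geometries in the sense of \cite{McKay13} fall under (2), and parabolic geometries under (3).

\begin{example}
Let $X$ be the cone over a smooth quadric of dimension $m$, with its vertex removed, or the compact quotient of that cone by $x\mapsto2x$.
Let $G$ be the effective group generated by rotations and rescalings.
If $m\ge3$, then $I=\Delta$ and $J=\Delta-\{\alpha_1\}$.
The diagram is $B_r$ with $\alpha_1$ long, or $A_3$ with $\alpha_1$ in the middle, or $D_r$ with $r\ge4$.
So there is no exceptional root, and all $(X,G)$-geometries extend, although holomorphic maps to $X$ need not extend across a point.
If $m$ is $1$ or $2$, then $J$ is empty and $\alpha_1$ is exceptional, so some $(X,G)$-geometries do not extend.
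\end{example}

\section{Conclusion}

Theorem~\ref{thm:criterion} gives a necessary and sufficient condition for Hartogs extension for every model, and that condition concerns only the pair of Lie algebras $\h\subset\g$.
We have turned it into an explicit test for all compact models, for all surfaces, and, in the case of extension across compact sets, for all models.
We do not have such a test for holes along positive dimensional sets in arbitrary noncompact models.
That is now a question about finite dimensional Lie algebras of vector fields, in which curvature and envelopes of holomorphy play no part.

\end{document}
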